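\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathptmx}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Question}[Theorem]{\sc Question}
\theoremstyle{remark}
\newtheorem{Remarks}[Theorem]{Remarks}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\BB}{{\mathbf B}}
\renewcommand{\O}{{\mathcal O}}

\begin{document}

\title{Killing cohomology characterizes semiample line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bhatt proved that in positive characteristic finite covers kill the higher cohomology of a semiample line bundle. We prove the converse. A line bundle $L$ on a normal projective variety $X$ is semiample as soon as the groups $H^1(Y,L^m)$, $m>0$, can be killed for all varieties $Y$ finite over $X$. Over a large field it suffices to kill the groups $H^i(Y,L)$, $i>0$, for those $Y$ that dominate $X$.

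Over $\bar\FF_p$ it follows that every non-semiample nef line bundle on a surface, and every non-semiample nef and big line bundle on a threefold, has on a cover of degree $p$ first cohomology that no generically finite cover kills. Langer had found such classes in particular examples. We also determine exactly when his vanishing theorem holds for all negative powers of a nef line bundle.
\end{abstract}

\section*{Introduction}

Serre's vanishing theorem has a converse, the cohomological criterion for ampleness. This note proves a similar converse for vanishing up to finite covers in characteristic $p$. Extending results of Hochster and Huneke \cite{HH}, Bhatt \cite[Theorem 0.5]{Bh} showed that finite covers kill $H^i(X,L)$ when $i>0$ and $L$ is semiample. He gave examples over large fields showing that nefness is not enough. Over $\bar\FF_p$, Langer found classes that cannot be killed on Totaro's surfaces from \cite{To} and on certain $\PP^1$-bundles over them \cite[Theorem 2.1 and Proposition 3.1]{La2}. These examples leave open whether some other weakening of semiampleness would do, a problem discussed in \cite[Section 2]{La3}.

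We show that no weaker condition stable under pull-backs and powers will do. Let $L$ be \emph{any} non-semiample line bundle on a normal projective variety $X$, over any algebraically closed field of characteristic $p$. Then on an explicit cover of degree $p$ of a linear section of $X$, a positive power of $L$ has a class in $H^1$ that survives on all generically finite covers (Theorem \ref{main}). If the field has infinite transcendence degree, then neither linear sections nor powers are needed: $L$ is semiample if and only if $H^i(X^+,L)=0$ for all $i>0$, where $X^+$ is the absolute integral closure (Theorem \ref{large}).

Over $\bar\FF_p$ the linear section can be taken to be $X$ itself in both situations studied by Langer, that is, for nef line bundles on surfaces and for nef and big line bundles on $3$-folds. On a surface the number of independent surviving classes grows linearly with the power of $L$, which is the fastest possible order of growth. Using also $H^2$, we go one dimension further (Theorem \ref{finite}). In arbitrary dimension we do not know whether covers of $X$ itself suffice over $\bar\FF_p$ without extending the field (Question \ref{question}).

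The proofs rest on one observation. The obstruction to lifting a section of $L$ from a divisor $D$ lies in $H^1(X,L(-D))$, a group about which our hypotheses say nothing. On an Artin--Schreier cover ramified along $D$ it can be multiplied into $H^1(L)$. If the product dies on some cover, then an element of the inertia group of $D$ produces a lift. The motivation comes from Smith theory and the Deuring--Shafarevich formula, where fixed points of an automorphism of order $p$ force the existence of mod $p$ cohomology.

For negative powers, Langer proved that Frobenius kills $H^1(X,L^{-1})$ if $X/\bar\FF_p$ is smooth of dimension at least $2$ and $L$ is strictly nef \cite[Theorem 5.1]{La2}. On surfaces he proved it for nef $L$ with $\kappa(L)=-\infty$ (see \cite[Theorem 2.5]{La3}). Building on his method, we give a necessary and sufficient condition on normal varieties of any dimension (Theorem \ref{negative}).

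Section 1 contains the lifting lemma and the criterion in terms of $H^1$. Section 2 treats covers of $X$ itself. In Section 3 we specialize to nef line bundles over $\bar\FF_p$, and Section 4 deals with their negative powers.

\section{A criterion for semiampleness}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. Varieties are integral. A \emph{finite} (or \emph{generically finite}) \emph{cover} is a proper surjective morphism of varieties which is finite (or generically finite). A line bundle and its pull-backs are denoted by the same letter. We write $\BB(L)$ for the stable base locus of $L$.

We call a class in $H^i(Y,L)$ \emph{persistent} if its pull-back to every generically finite cover of $Y$ is non-zero.

\begin{Theorem}\label{main}
For a line bundle $L$ on a normal projective $k$-variety $X\subset\PP^N$ the following conditions are equivalent:
\begin{enumerate}
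\item $L$ is semiample.
\item For every morphism $Y\to X$ from a projective variety and all $i,m>0$, the group $H^i(Y,L^m)$ is killed by a finite cover of $Y$.
\item For every finite, not necessarily surjective, morphism $Y\to X$ from a normal variety and all $m>0$, the group $H^1(Y,L^m)$ is killed by a generically finite cover of $Y$.
\end{enumerate}
More precisely, if $L$ is not semiample, then there are a normal linear section $Z\subseteq X$ and a normal finite Galois cover $Y\to Z$ of degree $p$ such that $H^1(Y,L^m)$ contains a persistent class for all sufficiently divisible $m>0$.
\end{Theorem}

We use three known results.
\begin{itemize}
\item[(A)] If $V$ is a variety proper over an affine $k$-variety, then a finite cover kills $H^i(V,\O_V)$ for $i>0$ \cite[Theorem 0.4]{Bh}.
\item[(B)] If $L$ is semiample on a proper $k$-variety $V$, then a finite cover kills $H^i(V,L)$ for $i>0$ \cite[Theorem 0.5]{Bh}.
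\item[(C)] A line bundle on a normal projective variety whose stable base locus is finite is semiample (\cite[Theorem 6.2]{Za}; see also \cite{Fu}).
\end{itemize}

For a variety $X$, let $X^+$ be its normalization in an algebraic closure $\Omega$ of $k(X)$. Let $\O^+$ be the direct image of $\O_{X^+}$ on $X$. For affine $U$, the ring $\O^+(U)$ is the integral closure of $\O_X(U)$ in $\Omega$. We have
$$H^i(X^+,L)=H^i(X,L\otimes\O^+)=\varinjlim H^i(Y,L),$$
where $Y$ runs over the normalizations of $X$ in the finite subextensions of $\Omega/k(X)$. These groups are computed by the \v Cech complex of a finite affine covering of $X$. The group ${\rm Aut}(\Omega/k(X))$ acts $\O_X$-linearly on $\O^+$, and hence it acts on this complex.

\begin{Lemma}\label{alteration}
If $g:Y\to X$ is a generically finite cover, then $H^i(X^+,L)\to H^i(Y^+,L)$ is bijective for all $i$. In particular, a class in $H^i(X,L)$ is persistent if and only if its image in $H^i(X^+,L)$ is non-zero.
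\end{Lemma}

\begin{proof}
Let $U\subset X$ be affine and let $V=g^{-1}(U)$. By properness, every regular function on a finite cover of $V$ is integral over $\O_X(U)$. So $H^0(V^+,\O)=\O^+(U)$. Applying (A) to all finite covers of $V$ gives $H^j(V^+,\O)=0$ for $j>0$. The assertion follows from the Leray spectral sequence of $Y^+\to X$ and the projection formula.
\end{proof}

\begin{Lemma}\label{integral}
Let $X$ be a normal projective variety and let $m>0$. Every $s\in H^0(X^+,L^m)$ is integral over $\bigoplus_{j\ge0}H^0(X,L^j)$ and vanishes at all points above $\BB(L)$. In particular, $\kappa(L)$ does not change on generically finite covers.
\end{Lemma}

\begin{proof}
In a local trivialization of $L$, the section $s$ is an element of $\Omega$ integral over $\O_X$. Since $X$ is normal, its minimal polynomial over $k(X)$ has regular coefficients. These polynomials glue to an equation
$$s^d+a_1s^{d-1}+\dots+a_d=0,\qquad a_j\in H^0(X,L^{mj}).$$
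All the $a_j$ vanish on $\BB(L)$, so $s$ vanishes above $\BB(L)$. The last assertion holds because an integral extension of section rings preserves the transcendence degree.
\end{proof}

We now come to the basic construction. Let $D$ be an effective Cartier divisor on a normal projective variety $X$, and let $S$ be a prime divisor contained in $D$. Let $f\in H^0(X,\O_X(D))$ be a rational function which has a pole of order prime to $p$ along $S$. Choose $y\in\Omega$ with
$$y^p-y=f,$$
and let $\pi:Y\to X$ be the normalization of $X$ in $k(X)(y)$. If $v$ extends the valuation of $S$ to $\Omega$, then $v(y)=v(f)/p\notin\ZZ$. So $\pi$ is a Galois cover of degree $p$.

If $t$ is a local equation of $D$, then
$$(ty)^p-t^{p-1}(ty)=t^{p-1}(tf),$$
so $ty$ is regular. Thus $y\in H^0(Y,\pi^*\O_X(D))$. For a line bundle $M$ on $X$, let $\delta:H^i(D,M)\to H^{i+1}(X,M(-D))$ be the connecting map. We obtain a $k$-linear map
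$$\theta:H^i(D,M)\to H^{i+1}(Y,M),\qquad \theta(s)=y\cdot\pi^*\delta(s).$$

Choose a point of $X^+$ above the generic point of $S$, and let $S^+$ be its closure with the reduced structure. The affine coordinate rings of $S^+$ are domains, integral over those of $S$, in which all monic polynomials split. So $S^+$ is an absolute integral closure of $S$, as the notation suggests.

\begin{Lemma}\label{lifting}
Let $i\ge0$ and $s\in H^i(D,M)$. If $\theta(s)$ is not persistent, then the image of $s$ in $H^i(S^+,M)$ is the restriction of a class in $H^i(X^+,M)$.
\end{Lemma}

\begin{proof}
Let $I\subset{\rm Aut}(\Omega/k(X))$ be the inertia group of $S^+$. It consists of the automorphisms that preserve $S^+$ and act trivially on its function field. Its fixed field in the separable closure of $k(X)$ is the fraction field of a strict henselization of $\O_{X,S}$. That field has value group $\ZZ$, so it does not contain $y$. Hence some element of $I$ moves $y$, and a suitable power $\sigma$ of this element satisfies
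$$\sigma(y)=y+1.$$
Since $\sigma\in I$, the function $\sigma(a)-a$ vanishes on $S^+$ for every local section $a$ of $\O^+$.

Fix a finite affine covering of $X$. Lift a \v Cech cocycle representing $s$ to a cochain $\tilde s$ with values in $M$. Then $\eta=d\tilde s$ has values in $M(-D)\subset M$, and $y\eta$ represents $\theta(s)$. By assumption and Lemma \ref{alteration}, we have $y\eta=d\alpha$ for an $i$-cochain $\alpha$ with values in $M\otimes\O^+$. As $\sigma$ fixes $\eta$, we get
$$d(\sigma\alpha-\alpha)=(y+1)\eta-y\eta=\eta=d\tilde s.$$
Therefore $\tilde s-(\sigma\alpha-\alpha)$ is a cocycle with values in $M\otimes\O^+$. Its restriction to $S^+$ represents $s$, because $\sigma\alpha-\alpha$ vanishes there.
\end{proof}

Let $D=\{t=0\}$ be a normal hyperplane section of $X\subset\PP^N$. If $X$ is a curve, this means that $D$ is reduced. Let $u$ be a linear form which vanishes on no component of $D$. Then the construction applies to $f=u/t$ and to any component $S$ of $D$.

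\begin{Proposition}\label{one-step}
In this situation, assume that $L$ is not semiample and that $L^m|_D$ is globally generated for a given $m>0$. Then there is $s\in H^0(D,L^m)$ such that $\theta(s)\in H^1(Y,L^m)$ is persistent.
\end{Proposition}

\begin{proof}
By (C), the set $\BB(L)$ has positive dimension, so it contains a point $x\in D$. Choose a component $S$ of $D$ through $x$ and a section $s\in H^0(D,L^m)$ with $s(x)\ne0$. If $\theta(s)$ were not persistent, Lemma \ref{lifting} would give a section of $L^m$ on $X^+$ that agrees with $s$ on $S^+$. It would be non-zero at the points of $S^+$ above $x$, contrary to Lemma \ref{integral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (1) implies (2) by (B), and (2) clearly implies (3). It remains to prove the last assertion. By the theorems of Bertini and Seidenberg \cite{Se}, there is a chain
$$X=X_n\supset X_{n-1}\supset\dots\supset X_0$$
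of successive hyperplane sections, where $X_j$ is a normal variety for $j\ge1$ and $X_0$ is finite and reduced. Let $j$ be the smallest index for which $L|_{X_j}$ is not semiample. Then $j\ge1$, and Proposition \ref{one-step} applies to $Z=X_j$ and $D=X_{j-1}$.
\end{proof}

\begin{Remarks}
\begin{enumerate}
\item Passing to a cover $Y$ is necessary. The positive powers of a non-torsion line bundle of degree $0$ on an elliptic curve have no cohomology at all.
\item Normality of $X$ is necessary. A non-torsion line bundle of degree $0$ on a nodal cubic becomes trivial on the normalization. It therefore satisfies (2), but it is not semiample.
\end{enumerate}
\end{Remarks}

\section{Cohomology of the absolute integral closure}

If only covers of $X$ itself are allowed, then $H^1$ no longer suffices. For $L=\O_{\PP^2}(-1)$ and $m>0$, the Enriques--Severi--Zariski lemma shows that a power of Frobenius kills $H^1(Y,L^m)$ on every normal finite cover $Y$ of $\PP^2$. The right statement involves all degrees.

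\begin{Theorem}\label{large}
Assume that $k$ has infinite transcendence degree over $\FF_p$. A line bundle $L$ on a normal projective $k$-variety $X$ is semiample if and only if
$$H^i(X^+,L)=0\quad\hbox{for all } i>0.$$
\end{Theorem}

Semiampleness is unaffected by field extensions. So the theorem gives a criterion over an arbitrary $k$ as well, provided that we allow covers defined over extensions of $k$.

The proof is by induction on the dimension. The difficulty is that Lemma \ref{lifting} treats classes on $D$, whereas we need classes on all covers of $D$. For a generic $D$, every such cover moves in a family.

Embed $X$ in $\PP^N$ so that it lies in no hyperplane, and assume that $n=\dim X\ge2$. Choose an algebraically closed subfield $k_0\subset k$ of finite transcendence degree over which $X\subset\PP^N$ and $L$ are defined. Let $D$ be the section of $X$ by a hyperplane whose coefficients $a_0,\dots,a_N$ are algebraically independent over $k_0$. By the theorems of Bertini and Seidenberg, $D$ is a normal variety.

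\begin{Lemma}\label{moving}
Let $D'\to D$ be a finite cover with $D'$ normal, and let $s\in H^i(D',L)$. Then there are a normal projective generically finite cover $W\to X$, a morphism $h:W\to C$ onto a smooth projective curve and a point $c\in C$ such that:
\begin{enumerate}
\item the scheme-theoretic fibre $h^{-1}(c)$ is isomorphic to $D'$ over $X$;
\item $s$ extends to a class in $H^i(h^{-1}(C^\circ),L)$ for an open neighbourhood $C^\circ$ of $c$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The varieties $D$ and $D'$, the finite surjection between them and a \v Cech cocycle representing $s$ are defined over a finitely generated $k_0$-algebra $A\subset k$ containing $a_0^{\pm1},a_1,\dots,a_N$. After localizing $A$, the model of $D'$ is projective and flat over $A$, with geometrically integral and geometrically normal fibres.

Put $T={\rm Spec}(A\otimes_{k_0}k)$. This is a $k$-variety, because $k_0$ is algebraically closed. By base change we get a family $\mathcal D\subset X\times T$ of hyperplane sections, a finite surjection $\mathcal D'\to\mathcal D$ and a class in $H^i(\mathcal D',L)$. The inclusion $A\subset k$ defines a point $\tau\in T(k)$, over which we recover $D$, $D'$ and $s$.

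The map from $T$ to the dual projective space is dominant, since the $a_j$ are algebraically independent. Hence there is an irreducible curve in $T$ through $\tau$ on which this map is not constant. Let $C^\circ$ be its normalization, $c\in C^\circ$ a point above $\tau$, and $C$ the smooth compactification of $C^\circ$.

The scheme $W^\circ=\mathcal D'\times_TC^\circ$ is flat over $C^\circ$ with geometrically integral and normal fibres. So it is a normal variety of dimension $n$, and it is finite over $X\times C^\circ$. Let $W$ be the normalization in $k(W^\circ)$ of the closure of its image in $X\times C$. If $h:W\to C$ is the projection, then $h^{-1}(C^\circ)=W^\circ$. This gives (1) and (2).

Every point of $\PP^N$ lies on some member of a non-constant family of hyperplanes parametrized by the complete curve $C$. The finitely many members over $C\setminus C^\circ$ do not cover $X$. Hence $W\to X$ is dominant, and it is generically finite because $\dim W=n$.
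\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
If $L$ is semiample, apply (B) to all finite covers of $X$. Conversely, assume that $H^i(X^+,L)=0$ for all $i>0$. If $X$ is a curve, then $L$ is semiample by Proposition \ref{one-step} with $m=1$. So let $n\ge2$, and choose $D$ as above.

Take $D'$ and $s\in H^i(D',L)$ as in Lemma \ref{moving}, with $i\ge0$. By Riemann--Roch, there is a function on $C$ whose only pole is at $c$ and has order $r$ prime to $p$. Let $f$ be its pull-back to $W$, and let $S=h^{-1}(c)\simeq D'$. The class $s$ extends to the Cartier divisor $rS$. By Lemma \ref{alteration} we have $H^{i+1}(W^+,L)=0$. So Lemma \ref{lifting}, applied to $S\subset rS\subset W$ and $f$, shows that
\begin{equation}\label{extends}
s|_{S^+}\ \hbox{ lies in the image of }\ H^i(W^+,L)=H^i(X^+,L).
\end{equation}

For $i>0$ this says that $s$ dies on an absolute integral closure of $D'$. Since $D'$ and $s$ were arbitrary, $H^i(D^+,L)=0$ for all $i>0$. By induction, $L|_D$ is semiample.

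Let $x\in D$ be a closed point. Choose $m>0$ and a section of $L^m|_D$ which is non-zero at $x$. On a suitable normal finite cover $D'$ it has an $m$-th root $s\in H^0(D',L)$. By (\ref{extends}) with $i=0$, some section of $L$ on $X^+$ is non-zero at a point above $x$. Lemma \ref{integral} gives $x\notin\BB(L)$. Thus $\BB(L)$ misses the ample divisor $D$. It is therefore finite, and $L$ is semiample by (C).
\end{proof}

Two steps of this induction need no generic hyperplanes, since the only cover of $D$ that has to be considered extends to $X$.

\begin{Proposition}\label{two-steps}
Let $k$ be arbitrary, and let $X$ be a normal projective variety of dimension at least $2$. Let $D$ be a normal hyperplane section of $X$, and $Z$ a normal hyperplane section of $D$. If $L|_Z$ is semiample and $L$ is not, then
$$H^1(X^+,L^m)\oplus H^2(X^+,L^m)\ne0$$
for all sufficiently divisible $m>0$.
\end{Proposition}

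\begin{proof}
If $L|_D$ is semiample, this follows from Proposition \ref{one-step}. Assume that it is not. Write $D=\{t_1=0\}$ and $Z=\{t_1=t_2=0\}$, and let $u$ be a general linear form. Apply Proposition \ref{one-step} to $Z\subset D$ and $(u/t_2)|_D$. It gives $s\in H^0(Z,L^m)$ with $\theta(s)$ persistent. Here $\delta(s)\in H^1(D,L^m(-Z))$.

Let $X'$ be the normalization of $X$ in $k(X)(y)$, where $y^p-y=u/t_2$. Let $D'$ be the pull-back of the Cartier divisor $D$ to $X'$, and let $S$ be a component of $D'$. As before, $y$ is a section of the pull-back of $\O_X({\rm div}\,t_2)$. So we can form the class
$$e=y|_{D'}\cdot\delta(s)\in H^1(D',L^m).$$
The scheme $S^+$ is an absolute integral closure of $D$, and $e|_{S^+}$ is the image of $\theta(s)$. Hence $e|_{S^+}\ne0$.

The cover $X'\to X$ is \'etale where $t_2\ne0$, so $u/t_1$ has a simple pole along $S$. Apply Lemma \ref{lifting} to $S\subset D'\subset X'$, the function $u/t_1$ and the class $e$. If $H^2(X^+,L^m)=0$, then $e|_{S^+}$ comes from $H^1(X^+,L^m)$, so the latter group is non-zero.
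\end{proof}

\section{Surfaces and $3$-folds over $\bar\FF_p$}

From now on $k=\bar\FF_p$. For a nef line bundle $L$, let $L^\perp$ be the closure of the union of all positive-dimensional subvarieties $V$ with $L^{\dim V}\cdot V=0$. If $L$ is big, then $L^\perp\ne X$.

\begin{Theorem}\label{finite}
Let $L$ be a nef, non-semiample line bundle on a normal projective variety $X$ over $\bar\FF_p$.
\begin{enumerate}
\item Assume that $\dim L^\perp\le2$; for instance, $X$ is a surface, or $X$ is a $3$-fold and $L$ is big. Let $Y\to X$ be the degree $p$ cover attached in Section 1 to a general hyperplane section $D$. Then $H^1(Y,L^m)$ contains a persistent class for all sufficiently divisible $m>0$.
\item If $X$ is a surface, then $L\cdot D>0$. Moreover, for every $m\ge1$ and every generically finite cover $W\to Y$,
$${\rm rank}\,\big(H^1(Y,L^m)\to H^1(W,L^m)\big)\ \ge\ m\,(L\cdot D)-g(D).$$
\item Assume that $\dim L^\perp\le3$; for instance, $X$ is a $3$-fold, or $X$ is a $4$-fold and $L$ is big. Then $H^1(X^+,L^m)\oplus H^2(X^+,L^m)\ne0$ for all sufficiently divisible $m>0$.
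\end{enumerate}
\end{Theorem}

\begin{proof}
Keel's theorem \cite[Theorem 0.2]{Ke} says that a nef line bundle $M$ on a projective scheme in characteristic $p$ is semiample if its restriction to $M^\perp$ is semiample. Also, numerically trivial line bundles on projective schemes over $\bar\FF_p$ are torsion \cite[Lemma 2.16]{Ke}. Together these facts show that $M$ is semiample whenever $\dim M^\perp\le1$. For a closed subvariety $V\subset X$ we have $(L|_V)^\perp\subset L^\perp\cap V$. Hence $L$ is semiample on a general hyperplane section in case (1), and on a general linear section of codimension $2$ in case (3). Propositions \ref{one-step} and \ref{two-steps} now give (1) and (3).

Let $X$ be a surface. As $L$ is not torsion, it is not numerically trivial, so $L\cdot D>0$. By the previous paragraph $L$ is not big, so $L^2=0$. A nef line bundle on a normal surface with $L^2=0$ and $\kappa(L)=1$ is semiample (see \cite[Lemma 5.2]{La2}). Therefore $\kappa(L)\le0$, and Lemma \ref{integral} gives $\dim H^0(X^+,L^m)\le1$.

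The map $H^0(D,L^m)\to H^0(D^+,L^m)$ is injective. So by Lemma \ref{lifting} the kernel of
$$H^0(D,L^m)\stackrel{\theta}{\longrightarrow}H^1(Y,L^m)\longrightarrow H^1(X^+,L^m)$$
has dimension at most $1$. By Riemann--Roch, $h^0(D,L^m)\ge m(L\cdot D)+1-g(D)$. By Lemma \ref{alteration}, the second arrow factors through $H^1(W,L^m)$. This proves (2).
\end{proof}

\begin{Remarks}
\begin{enumerate}
\item The order of growth in (2) is optimal, because $h^1(Y,L^m)=O(m)$ for a nef line bundle on a surface \cite[Theorem 1.4.40]{Lz}.
\item If $X$ is smooth, then $Y$ can be replaced by a smooth model. Blow up the base locus of a general pencil $u/t$ to get $\tilde X\to\PP^1$, and make the base change $y\mapsto y^p-y$. The base change is \'etale away from $\infty$, and $\tilde X\to\PP^1$ is smooth over $\infty$. The result is a smooth projective variety mapping birationally to $Y$, on which our classes remain persistent.
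\end{enumerate}
\end{Remarks}

Lemma \ref{moving} uses transcendental elements of $k$, and our arguments do not settle the following problem.

\begin{Question}\label{question}
Let $L$ be a nef line bundle on a normal projective variety $X$ over $\bar\FF_p$, with $\dim L^\perp\ge4$. Assume that $H^i(X^+,L^m)=0$ for all $i,m>0$. Is $L$ semiample?
\end{Question}

\section{Negative powers}

Let $L$ be a nef line bundle on a projective variety of dimension $n\ge2$, and let $H$ be ample. Every subvariety is a component of a complete intersection of multiples of $H$. So $L^jH^{n-j}=0$ if and only if $L^j\cdot V=0$ for all subvarieties $V$ of dimension $j$. As usual, $\nu(L)$ is the largest $j$ with $L^jH^{n-j}>0$.

\begin{Theorem}\label{negative}
Let $X$ be a normal projective variety of dimension $n\ge2$ over $\bar\FF_p$, and let $L$ be nef and not numerically trivial. The following conditions are equivalent:
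\begin{enumerate}
\item $\nu(L)=1$ and $\kappa(L)\ge0$.
\item For some $m>0$, the group $H^1(X,L^{-m})$ contains a persistent class.
\item For some $m>0$, no power of Frobenius kills $H^1(X,L^{-m})$.
\end{enumerate}
If $\nu(L)=1$ and $\kappa(L)=0$, then $H^1(X,L^m)$ contains a persistent class for infinitely many $m$ of each sign.
\end{Theorem}

The implication $(2)\Rightarrow(1)$ follows Langer's method from \cite[Section 5]{La2}. The Hodge index computation in it is close to that of Du \cite[Lemma 3.1]{Du}, who bounds the dimensions of the groups $H^1(X,L^{-m})$.

\begin{proof}
$(1)\Rightarrow(2)$. Choose $a>0$ and $D\in|L^a|$. Then $D\ne0$ and $L\cdot D\cdot H^{n-2}=0$, so $L|_D$ is numerically trivial. Hence there are $r>0$ and a nowhere vanishing section $u$ of $L^r$ on the scheme $D$. For $j\in\ZZ$ consider
$$\delta(u^j)\in H^1(X,L^{rj-a}).$$
If this class dies on a finite cover $\pi:Y\to X$, then $u^j$ extends from $\pi^*D$ to a section of $L^{rj}$ on $Y$. This is impossible for $j<0$, since $L$ is nef and not numerically trivial. If $\kappa(L)=0$, then $\BB(L)$ is the support of $D$. In that case Lemma \ref{integral} excludes $j>0$ as well, which proves the last assertion of the theorem.

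$(2)\Leftrightarrow(3)$. Clearly (2) implies (3). For the converse, let $\xi$ be a $1$-cocycle with values in $L^{-m}$ such that $\xi=d\alpha$ on $X^+$. For $\sigma\in{\rm Aut}(\Omega/k(X))$ we have $\sigma\alpha-\alpha\in H^0(X^+,L^{-m})=0$. So the components of $\alpha$ are purely inseparable over $k(X)$. As $X$ is normal, $\alpha^q$ is a cochain on $X$ for some power $q$ of $p$, and $\xi^q=d(\alpha^q)$. Thus every non-persistent class is killed by a power of Frobenius. Since $H^1(X,L^{-m})$ has finite dimension, (3) implies (2).

$(2)\Rightarrow(1)$. Condition (1) can be checked on a generically finite cover. Taking a square root of $L^m$ on a finite cover and then an alteration \cite{dJ}, we may assume that $X$ is smooth and $L^m=\O_X(2N)$. The persistent class gives an extension
$$0\to\O_X(-N)\to E\to\O_X(N)\to0$$
all of whose Frobenius pull-backs are non-split. For divisors $A$ and $B$ we abbreviate $A\cdot B\cdot H^{n-2}$ to $AB$. By the Hodge index theorem this form has signature $(1,\rho-1)$ on $N^1(X)_{\mathbb R}$.

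Suppose that some Frobenius pull-back of $E$ is not slope $H$-semistable. Replace $E$ by this pull-back and $N$ by the corresponding multiple. Let $\O_X(A)\subset E$ be saturated with $AH>0$. It maps non-trivially to $\O_X(N)$, so $A\sim N-B$ with $B$ effective. We have $B\ne0$ because the extension does not split. Computing $c_2(E)$ from the two subsheaves gives $A^2\ge N^2\ge0$, and hence $B^2\ge2NB\ge0$. Both $A$ and $B$ have non-negative square and positive degree, so $AB\ge0$. Thus
$$NB\ge B^2\ge2NB\ge0,$$
and $NB=B^2=0$. By the Hodge index theorem, $N$ is numerically a positive rational multiple of $B$. So $\nu(N)=1$. Since numerically trivial line bundles are torsion, $\kappa(N)\ge0$.

It remains to treat the case where $E$ is strongly semistable. Bogomolov's inequality for strongly semistable sheaves \cite[Theorem 3.2]{La1} gives $-N^2=c_2(E)H^{n-2}\ge0$, so $\nu(N)=1$. By Riemann--Roch, all Frobenius pull-backs of $E$ then have the Hilbert polynomial of $\O_X^{\oplus2}$. Being slope semistable, they form a bounded family \cite[Theorems 4.2 and 4.4]{La1}. They are all defined over one finite field, so two of them are isomorphic. A bundle isomorphic to one of its iterated Frobenius pull-backs is trivial on a finite \'etale cover \cite{LS}. Hence $E$ is trivial on some finite cover of $X$. On that cover $\O(N)$ is globally generated, so $\kappa(L)\ge0$.
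\end{proof}

\begin{Remarks}
\begin{enumerate}
\item A strictly nef line bundle never satisfies (1), because the divisor $D$ above contains a curve of degree $0$. So the theorem contains \cite[Theorem 5.1]{La2}. It also extends \cite[Theorem 2.5]{La3} from smooth surfaces to normal varieties of any dimension.
\item On Totaro's surfaces we can take $a=1$ and $r=p$. The values $j=\pm1$ then give the two bundles $L^{p-1}$ and $L^{-p-1}$ of \cite[Theorem 2.1]{La2}.
\end{enumerate}
\end{Remarks}

\begin{thebibliography}{La3}

\bibitem[Bh]{Bh} B. Bhatt, \emph{Derived splinters in positive characteristic}, Compos. Math. 148 (2012), 1757--1786. We use the numbering of arXiv:1109.0354.

\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem[Du]{Du} X. Du, \emph{Negative powers of nef line bundles and threefold abundance}, arXiv:2612.03310.

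\bibitem[Fu]{Fu} T. Fujita, \emph{Semipositive line bundles}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 30 (1983), 353--378.

\bibitem[HH]{HH} M. Hochster, C. Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. 135 (1992), 53--89.

\bibitem[Ke]{Ke} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. 149 (1999), 253--286.

\bibitem[LS]{LS} H. Lange, U. Stuhler, \emph{Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe}, Math. Z. 156 (1977), 73--83.

\bibitem[La1]{La1} A. Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004), 251--276.

\bibitem[La2]{La2} A. Langer, \emph{Nef line bundles over finite fields}, arXiv:1111.6259, version of November 2011.

\bibitem[La3]{La3} A. Langer, \emph{On positivity and semistability of vector bundles in finite and mixed characteristics}, arXiv:1301.4450.

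\bibitem[Lz]{Lz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Se]{Se} A. Seidenberg, \emph{The hyperplane sections of normal varieties}, Trans. Amer. Math. Soc. 69 (1950), 357--386.

\bibitem[To]{To} B. Totaro, \emph{Moving codimension-one subvarieties over finite fields}, Amer. J. Math. 131 (2009), 1815--1833.

\bibitem[Za]{Za} O. Zariski, \emph{The theorem of Riemann--Roch for high multiples of an effective divisor on an algebraic surface}, Ann. of Math. 76 (1962), 560--615.

\end{thebibliography}

\end{document}
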